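\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\tpi}{\mathrm{tp}_{\mathrm{int}}}
\newcommand{\mb}{\mathbf}
\newcommand{\cat}{{}^\frown}

\title{Higher-dimensional Delta-systems by pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short proof of Lambie-Hanson's higher-dimensional $\Delta$-system
  lemma, with the original cardinal bounds and all of its conclusions. Renaming
  each point by a place where it first occurs turns the problem into one about
  regressive functions, for which Fodor's lemma suffices. The argument
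  determines the intersection of any two members of the resulting system,
  whether or not their indices are aligned.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a generalization of the following familiar notion.

\begin{definition}
  A \emph{$\Delta$-system} is a family of sets in which all pairs of distinct
  members have the same intersection.
\end{definition}

Shanin \cite{shanin} showed that an uncountable $\Delta$-system can be found
inside any uncountable family of finite sets. Versions of this fact for families
$\langle u_b \mid b \in [\mu]^n \rangle$ go back to Todor\v{c}evi\'{c}
\cite{todorcevic} and Shelah \cite{shelah_sierpinski}. Lambie-Hanson
\cite[Theorem 3.8]{lh} proved such a version in which $\mu$ is no larger than the
cardinal appearing in the $n$-dimensional Erd\H{o}s--Rado theorem. Our purpose is
to give a simpler proof of his theorem, which is restated below as
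Theorem \ref{main_theorem}.

The proof in \cite{lh} is the only one we know of the full statement. At each
step of an induction on $n$, it reflects the order relations among the sets $u_b$
into an elementary submodel, constructs a system of roots, and thins out the index
set by a further recursion to remove unwanted intersections. Two other routes are
discussed in \cite{lh}, and each gives less. Coloring $2n$-tuples, as in
\cite{higher_limits}, in general requires a larger $\mu$. Baumgartner's canonical
partition theorem \cite{baumgartner} yields much of the result when the strict
bound $\kappa$ on the sizes of the sets is a successor cardinal, which leaves out
the basic case of finite sets.

Our proof starts from the observation that the conclusion only concerns which of
the equations $u_a(i) = u_b(j)$ hold. We may therefore forget the ordering of the
points and rename them as we please. We name each point by a place where it first
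occurs. After this, the data attached to $b$ consist of ordinals that are at most
$\max(b)$, and pressing down makes those below $\max(b)$ independent of $\max(b)$.
What remains is a problem of the same kind in dimension $n-1$.

The statement that passes through this induction is a canonical partition theorem
for many functions at once. For one function, such theorems are due to Erd\H{o}s
and Rado \cite{er_canonical} and, for the cardinals considered here, to
Baumgartner \cite{baumgartner}. Their relevance to $\Delta$-systems is noted in
\cite{lh} and, with credit to a referee, in \cite{zhang}. Equations between
different functions have been considered in finite Ramsey theory; see
\cite{voigt} and \cite[Remark 1.2A]{shelah_finite}. Finite and countable
canonization theorems are proved one dimension at a time in \cite{shelah_finite}
and \cite{mileti}. Our contribution is the short inductive step that the renaming
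makes possible.

In Section \ref{def_section} we define canonical families and check that they have
the uniformities asked for in \cite{lh}. Section \ref{main_section} contains the
proof of the theorem, and Section \ref{variation_section} records a by-product.
Apart from basic cardinal arithmetic, the only result we use without proof is
Fodor's lemma \cite{fodor}, in this form: if $\chi < \mu$ are infinite regular
cardinals and $h(\delta) < \delta$ for all sufficiently large $\delta < \mu$ of
cofinality $\chi$, then $h$ takes the same value at $\mu$ many such $\delta$.

\subsection*{Notation and conventions}

We follow the notation of \cite{lh}. A set $a$ of ordinals is identified with its
increasing enumeration $\langle a(i) \mid i < \otp(a) \rangle$, and
$a[\mb{s}] := \{a(i) \mid i \in \mb{s}\}$ for $\mb{s} \subseteq \otp(a)$. If $a$
is finite and nonempty, then $a^- := a \setminus \{\max(a)\}$. A \emph{sequence}
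is any function whose domain is an ordinal. Its values are its \emph{entries},
and they may repeat. A cardinal $\lambda$ is \emph{${<}\kappa$-inaccessible} when
$\nu^{<\kappa} < \lambda$ for every cardinal $\nu < \lambda$.

\section{Uniform $\Delta$-systems and canonical families} \label{def_section}

We first recall the relevant definitions from \cite{lh}.

\begin{definition}
  For sets of ordinals $a$ and $b$, put
  \begin{align*}
    \mb{r}(a,b) &:= \{i < \otp(a) \mid a(i) \in b\}, \\
    \tpi(a,b) &:= \{(i,j) \in \otp(a) \times \otp(b) \mid a(i) = b(j)\}.
  \end{align*}
  The two sets are \emph{aligned} if they have the same order type and
  $a(i) = b(j)$ implies $i = j$.
\end{definition}

\begin{definition} \label{uniform_def}
  Let $H$ be a set of ordinals and $1 \leq n < \omega$. A family
  $\langle u_b \mid b \in [H]^n \rangle$ of sets of ordinals is a \emph{uniform
  $n$-dimensional $\Delta$-system} if, for some ordinal $\rho$ and some sets
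  $\mb{r}_{\mb{m}} \subseteq \rho$ ($\mb{m} \subseteq n$),
  \begin{enumerate}
    \item every $u_b$ has order type $\rho$;
    \item whenever $a,b \in [H]^n$ are aligned and $\mb{m} = \mb{r}(a,b)$, the
    sets $u_a$ and $u_b$ are aligned and $\mb{r}(u_a,u_b) = \mb{r}_{\mb{m}}$;
    \item $\mb{r}_{\mb{m} \cap \mb{m}'} = \mb{r}_{\mb{m}} \cap \mb{r}_{\mb{m}'}$
    for all $\mb{m}, \mb{m}' \subseteq n$.
  \end{enumerate}
\end{definition}

An easy way to produce a family with predictable intersections is to let the
$i^{\mathrm{th}}$ point attached to $b$ consist of a fixed label together with
some fixed coordinates of $b$. We will show that, on a large set and up to
renaming, every family is of this form.

\begin{definition} \label{canonical_def}
  A family of sequences $\langle x_b \mid b \in [H]^n \rangle$ is
  \emph{canonical} if its members have a common length $\rho$ and there are
  \emph{labels} $e_i$ and \emph{supports} $\mb{s}_i \subseteq n$ ($i < \rho$)
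  such that, for all $a,b \in [H]^n$ and $i,j < \rho$,
  \[
    x_a(i) = x_b(j) \iff (e_i, a[\mb{s}_i]) = (e_j, b[\mb{s}_j]).
  \]
  Equivalently, there is an injective function $\varphi$ with
  $\varphi(x_b(i)) = (e_i, b[\mb{s}_i])$ for all $b$ and $i$.
\end{definition}

The labels may be arbitrary sets. Taking $a = b$ in the definition, we get
\begin{equation} \label{diagonal}
  x_b(i) = x_b(j) \iff (e_i, \mb{s}_i) = (e_j, \mb{s}_j).
\end{equation}

\begin{proposition} \label{uniform_prop}
  Suppose that $\langle u_b \mid b \in [H]^n \rangle$ is a family of sets of
  ordinals whose increasing enumerations form a canonical family. Then
  \begin{enumerate}
    \item the family is a uniform $n$-dimensional $\Delta$-system;
    \item for $a,b \in [H]^n$, $\tpi(u_a,u_b)$ depends only on $\tpi(a,b)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Put $\mb{r}_{\mb{m}} := \{i < \rho \mid \mb{s}_i \subseteq \mb{m}\}$. Only
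  clause (2) of Definition \ref{uniform_def} needs checking. If $a$ and $b$ are
  aligned and $\mb{m} = \mb{r}(a,b)$, then $a[\mb{s}_i] = b[\mb{s}_j]$ exactly
  when $\mb{s}_i = \mb{s}_j \subseteq \mb{m}$. Hence $u_a(i) = u_b(j)$ exactly
  when $(e_i,\mb{s}_i) = (e_j,\mb{s}_j)$ and $i \in \mb{r}_{\mb{m}}$. Since an
  increasing enumeration has no repetitions, \eqref{diagonal} shows that this
  amounts to $i = j \in \mb{r}_{\mb{m}}$, as required.

  (2) We have $a[\mb{s}_i] = b[\mb{s}_j]$ exactly when
  $\tpi(a,b) \cap (\mb{s}_i \times \mb{s}_j)$ is a bijection from $\mb{s}_i$ onto
  $\mb{s}_j$.
\end{proof}

The next proposition lets us rename a point by a finite tuple and then treat the
terms of that tuple as separate entries.

\begin{proposition} \label{renaming_prop}
  Suppose that $\langle x_b \mid b \in [H]^n \rangle$ is a family of sequences,
  $1 \leq \ell < \omega$, and $\pi$ is an injection sending each entry to an
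  $\ell$-tuple. Let $x^\pi_b$ be the concatenation of the tuples $\pi(x_b(i))$,
  so that $x^\pi_b(\ell \cdot i + k) = \pi(x_b(i))(k)$ for $k < \ell$. If
  $\langle x^\pi_b \mid b \in [H]^n \rangle$ is canonical, then so is
  $\langle x_b \mid b \in [H]^n \rangle$.
\end{proposition}

\begin{proof}
  The $x_b$ have a common length, because $\rho \mapsto \ell \cdot \rho$ is
  injective. Write $e_{ik}$ and $\mb{s}_{ik}$ for the label and support at
  position $\ell \cdot i + k$, and let
  \[
    L(b,i) := \langle (e_{ik}, b[\mb{s}_{ik}]) \mid k < \ell \rangle.
  \]
  Then $x_a(i) = x_b(j)$ if and only if $L(a,i) = L(b,j)$. Now two lists of
  $\ell$ sets of ordinals are equal if and only if they have the same union and
  corresponding sets occupy the same positions in that union. The set of positions
  of $b[\mb{s}_{ik}]$ in $\bigcup_{k' < \ell} b[\mb{s}_{ik'}]$ does not depend on
  $b$; call it $\mb{p}_{ik}$. So the supports
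  $\mb{s}_i := \bigcup_{k < \ell} \mb{s}_{ik}$ and the labels
  $e_i := \langle (e_{ik}, \mb{p}_{ik}) \mid k < \ell \rangle$ are as required.
\end{proof}

\section{The higher-dimensional $\Delta$-system lemma} \label{main_section}

Throughout this section, $\kappa < \lambda$ are infinite cardinals, and $\lambda$
is regular and ${<}\kappa$-inaccessible. We do not assume that $\kappa$ is
regular. The following notation comes from \cite{baumgartner}.

\begin{definition}
  Put $\sigma(\lambda,1) := \lambda$ and
  $\sigma(\lambda,n+1) := \left(2^{<\sigma(\lambda,n)}\right)^+$ for
  $1 \leq n < \omega$.
\end{definition}

We need two standard pressing-down facts, which we prove for completeness. The
first is the core of a well-known proof of the classical $\Delta$-system lemma.
The second is the end-homogeneity step of the Erd\H{o}s--Rado theorem
\cite{er_calculus}, stated for regressive functions; the idea of combining that
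theorem with pressing down is already present in \cite{baumgartner}.

\begin{lemma} \label{fodor_lemma}
  Suppose that $\theta < \mu$ are infinite cardinals and $\mu$ is regular and
  ${<}\theta$-inaccessible. For all sufficiently large $\delta < \mu$, let
  $t_\delta$ be a set of fewer than $\theta$ finite tuples of ordinals below
  $\delta$. Then $\delta \mapsto t_\delta$ is constant on a set of size $\mu$.
\end{lemma}

\begin{proof}
  Let $\chi$ be the least regular cardinal with $\chi \geq \theta$. Then
  $\chi < \mu$, since $\theta^+ \leq \theta^{<\theta} < \mu$ if $\theta$ is
  singular. When $\cf(\delta) = \chi$, the ordinals occurring in $t_\delta$ are
  bounded below $\delta$. By Fodor's lemma, a single bound $\gamma < \mu$, which
  we may take to be at least $\theta$, works for $\mu$ many $\delta$. For these
  $\delta$ there are at most $|\gamma|^{<\theta} < \mu$ possible values of
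  $t_\delta$, so one value is taken $\mu$ times.
\end{proof}

\begin{lemma} \label{end_lemma}
  Suppose that $2 \leq n < \omega$ and $\mu = \sigma(\lambda,n)$. For each
  $b \in [\mu \setminus \kappa]^n$, let $f_b$ be a sequence of length less than
  $\kappa$ of ordinals below $\max(b)$. Then there is
  $A \subseteq \mu \setminus \kappa$ of order type $\sigma(\lambda,n-1)$ such
  that, for $b \in [A]^n$, $f_b$ depends only on $b^-$.
\end{lemma}

\begin{proof}
  Let $\theta := \sigma(\lambda,n-1)$. As $\theta$ is regular,
  $(2^{<\theta})^{<\theta} = 2^{<\theta}$, so $\mu$ is ${<}\theta$-inaccessible.
  For each $\delta \in \mu \setminus \kappa$, use Zorn's lemma to choose a maximal
  set $B_\delta \subseteq \delta \setminus \kappa$ such that
  \[
    f_b = f_{b^- \cup \{\delta\}} \quad \text{for all } b \in [B_\delta]^n.
  \]
  If some $B_\delta$ has size at least $\theta$, let $A$ consist of its first
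  $\theta$ elements. Otherwise, each of the sets
  \[
    t_\delta := \{\langle \alpha \rangle \mid \alpha \in B_\delta\} \cup
    \{c \cat \langle i,\xi \rangle \mid c \in [B_\delta]^{n-1}, \
    f_{c \cup \{\delta\}}(i) = \xi\}
  \]
  has size less than $\theta$, and Lemma \ref{fodor_lemma} gives
  $\delta < \delta'$ with $t_\delta = t_{\delta'}$. That is,
  $B_\delta = B_{\delta'}$, and $f_{c \cup \{\delta\}} = f_{c \cup \{\delta'\}}$
  for all $c \in [B_\delta]^{n-1}$. But then $\delta$ can be added to
  $B_{\delta'}$, contrary to maximality.
\end{proof}

We now come to the main argument.

\begin{theorem} \label{canonical_theorem}
  Suppose that $1 \leq n < \omega$, $X$ is a set of ordinals of order type
  $\mu = \sigma(\lambda,n)$, and $x_b$ is a sequence of length less than $\kappa$
  for each $b \in [X]^n$. Then there is $H \subseteq X$ of order type $\lambda$
  such that $\langle x_b \mid b \in [H]^n \rangle$ is canonical.
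\end{theorem}

\begin{proof}
  We use induction on $n$. Only the order type of $X$ matters, so assume that
  $X = \mu \setminus \kappa$.

  We begin by renaming the entries. For each entry $v$ of the family, choose
  $b_v$ and $i_v$ such that $x_{b_v}(i_v) = v$ and $\max(b_v)$ is as small as
  possible, and let
  \[
    \pi(v) := b_v \cat \langle 1 + i_v \rangle.
  \]
  The map $\pi$ is injective. If $v$ is an entry of $x_b$, then
  $\max(b_v) \leq \max(b)$ and $1 + i_v < \kappa \leq \max(b)$, so all $n+1$
  terms of $\pi(v)$ lie in the interval $(0,\max(b)]$. The sequences $x^\pi_b$
  still have length less than $\kappa$. By Proposition \ref{renaming_prop}, we may
  therefore assume that \emph{every entry of $x_b$ is an ordinal in
  $(0,\max(b)]$.}

  Let $f_b$ be the result of replacing each occurrence of $\max(b)$ in $x_b$ by
  $0$. There is a set $A \subseteq X$ such that, for $b \in [A]^n$, $f_b$ depends
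  only on $b^-$. If $n = 1$, Lemma \ref{fodor_lemma} gives such a set of order
  type $\lambda$: take $\theta = \kappa$ and let $t_\delta$ be the graph of
  $f_{\{\delta\}}$. If $n > 1$, Lemma \ref{end_lemma} gives one of order type
  $\sigma(\lambda,n-1)$. As $A$ has no largest element, setting $y_{b^-} := f_b$
  defines $y_c$ for every $c \in [A]^{n-1}$. For $b \in [A]^n$, the sequences
  $x_b$ and $y_{b^-}$ have the same length, and
  \begin{equation} \label{recover}
    x_b(i) = \begin{cases}
      \max(b) & \text{if } y_{b^-}(i) = 0, \\
      y_{b^-}(i) & \text{otherwise.}
    \end{cases}
  \end{equation}

  If $n = 1$, obtain $H$ by deleting from $A$ the fewer than $\kappa$ entries of
  $y_\emptyset$. By \eqref{recover}, the family is canonical on $H$, with
  $e_i := y_\emptyset(i)$, and with $\mb{s}_i := \{0\}$ if $y_\emptyset(i) = 0$
  and $\mb{s}_i := \emptyset$ otherwise.

  If $n > 1$, apply the induction hypothesis to the sequences
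  \[
    z_c := y_c \cat \langle \min(c), 0 \rangle \qquad (c \in [A]^{n-1}).
  \]
  We get $H \subseteq A$ of order type $\lambda$ such that
  $\langle z_c \mid c \in [H]^{n-1} \rangle$ is canonical, say with length
  $\rho + 2$, labels $e_i$, supports $\mb{s}_i \subseteq n-1$, and injection
  $\varphi$. Each of the two added entries gives us one piece of information.
  \begin{itemize}
    \item The set $T := \{i < \rho \mid y_c(i) = 0\}$ is the same for all
    $c \in [H]^{n-1}$. This follows from \eqref{diagonal}, since $y_c(i) = 0$ says
    that $z_c(i) = z_c(\rho+1)$.
    \item For every $\alpha \in H$, we have
    $\varphi(\alpha) = (e_\rho, \{\alpha\})$. Indeed, for $c,d \in [H]^{n-1}$, we
    have $\min(c) = \min(d)$ if and only if $c[\mb{s}_\rho] = d[\mb{s}_\rho]$.
    Two sets with the same minimum and no other common element show that
    $\mb{s}_\rho \subseteq \{0\}$, and two with different minima show that
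    $\mb{s}_\rho \neq \emptyset$. Finally, each $\alpha \in H$ equals
    $\min(c) = z_c(\rho)$ for some $c \in [H]^{n-1}$.
  \end{itemize}
  Now \eqref{recover} shows that, for every $b \in [H]^n$, the sequence $x_b$ has
  length $\rho$ and
  \[
    \varphi(x_b(i)) = \begin{cases}
      (e_\rho, b[\{n-1\}]) & \text{if } i \in T, \\
      (e_i, b[\mb{s}_i]) & \text{if } i \in \rho \setminus T.
    \end{cases}
  \]
  Since $\varphi$ is injective, $\langle x_b \mid b \in [H]^n \rangle$ is
  canonical.
\end{proof}

To state Lambie-Hanson's theorem, we need one more piece of his terminology. Given
an $n$-element set of ordinals $a$ and $m < n$, an ordinal $\alpha$ is
\emph{$m$-possible} for $a$ if replacing $a(m)$ by $\alpha$ in the enumeration of
$a$ leaves a strictly increasing sequence. The resulting set is denoted by
$a_{m \mapsto \alpha}$.

\begin{theorem}[{\cite[Theorem 3.8]{lh}}] \label{main_theorem}
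  Let $1 \leq n < \omega$, let $\kappa, \nu < \lambda$ be infinite cardinals with
  $\lambda$ regular and ${<}\kappa$-inaccessible, and let
  $\mu = \sigma(\lambda,n)$. Given $g : [\mu]^n \rightarrow \nu$ and sets of
  ordinals $\langle u_b \mid b \in [\mu]^n \rangle$, each of size less than
  $\kappa$, there is $H \in [\mu]^\lambda$ such that
  \begin{enumerate}
    \item $g$ is constant on $[H]^n$;
    \item $\langle u_b \mid b \in [H]^n \rangle$ is a uniform $n$-dimensional
    $\Delta$-system;
    \item if $a,b \in [H]^n$, $m < n$, $a(m) = b(m)$, and $\alpha \in H$ is
    $m$-possible for both $a$ and $b$, then
    $\tpi(u_a,u_b) = \tpi(u_{a_{m \mapsto \alpha}}, u_{b_{m \mapsto \alpha}})$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Apply Theorem \ref{canonical_theorem} to $x_b := u_b \cat \langle g(b) \rangle$,
  obtaining $H$ and a common length $\rho + 1$. If $\mb{s}_\rho$ were nonempty,
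  then $g$ would take distinct values on $\lambda$ pairwise disjoint members of
  $[H]^n$, which is impossible since $\nu < \lambda$. So
  $\mb{s}_\rho = \emptyset$, and (1) follows. Dropping the last entry leaves a
  canonical family, so Proposition \ref{uniform_prop}(1) gives (2).

  In (3), the pairs $(a,b)$ and $(a_{m \mapsto \alpha}, b_{m \mapsto \alpha})$
  have the same $\tpi$: in both, position $m$ is matched with position $m$ and
  hence with no other, and the remaining positions are unchanged. Now apply
  Proposition \ref{uniform_prop}(2).
\end{proof}

\begin{remark}
  Clause (3) implies the ``moreover'' clause of \cite[Theorem 3.8]{lh}, which
  draws the same conclusion under the additional hypothesis that
  $a[n \setminus m]$ and $b[n \setminus m]$ are aligned. By
  \cite[Proposition 3.18]{lh}, no smaller $\mu$ works unless $\lambda$ is weakly
  compact.
\end{remark}

\section{A variation} \label{variation_section}

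In Shelah's form of the lemma (\cite[Lemma 4.1]{shelah_sierpinski}; see
\cite[Theorem 6.1]{lh}), the sets $u_b$ are enlarged so that the intersection of
two of them depends only on the intersection of their indices. Its hypothesis is a
partition relation for $2n$-tuples. Canonical families provide such enlargements
already at $\sigma(\lambda,n)$.

\begin{corollary}
  In Theorem \ref{main_theorem}, one can also obtain sets
  $\langle u^*_a \mid a \in [H]^{\leq n} \rangle$, each of size less than
  $\kappa$, such that $u_b \subseteq u^*_b$ for all $b \in [H]^n$ and
  $u^*_a \cap u^*_b = u^*_{a \cap b}$ for all $a,b \in [H]^{\leq n}$.
\end{corollary}

\begin{proof}
  Let $\varphi$ witness that $\langle u_b \mid b \in [H]^n \rangle$ is canonical,
  and let $u^*_a$ consist of those $v \in \bigcup_{b \in [H]^n} u_b$ for which the
  second coordinate of $\varphi(v)$ is a subset of $a$. The inclusion and the
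  equation are immediate. Also, $\varphi$ maps $u^*_a$ injectively into
  $\{e_i \mid i < \rho\} \times \mathcal{P}(a)$, so $|u^*_a| < \kappa$.
\end{proof}

Shelah's lemma also makes the order structure of the sets $u^*_a$ uniform. Our
renaming discards the order, so the corollary does not settle the question raised
in \cite[\S 6]{lh} of whether his full conclusion can be obtained at
$\sigma(\lambda,n)$.

\end{document}
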